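\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sys}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Operator-valued phases \\ and optimal All-vs-Nothing arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A Mermin-type All-vs-Nothing argument consists of linear equations which quantum outcomes always satisfy, but which admit no classical solution. Gogioso constructed such arguments over all finite abelian groups. We show that over finite fields a fixed number of parties can make the classical failure essentially total. For each prime $p$ and each $\varepsilon>0$, we give a quantum realisable argument over $\Z_p$, with $p+2$ parties, in which no assignment satisfies more than a fraction $1/p+\varepsilon$ of the equations. For $p=2$ these are four-player XOR games with entangled bias $1$ and classical bias tending to $0$, answering questions of Bri\"et and Vidick and of Bannink et al. The number $p+2$ is optimal for $p=2,3$, and it is optimal for all $p$ among pairwise connected systems, a class which includes ours.
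\end{abstract}

\section{Introduction}

Mermin's argument \cite{Mermin} refutes local hidden variables with four parity equations. Measurements on a GHZ state satisfy each of them with certainty, while predetermined outcomes satisfy at most three. Abramsky et al.\ \cite{AvN} abstracted this pattern into the notion of an All-vs-Nothing model. Gogioso \cite{Gogioso}, in work later extended with Zeng \cite{GZ}, showed that phase gates on GHZ states realise All-vs-Nothing models over every non-trivial finite abelian group. More recently, analogues of the Mermin--Peres square were found for all moduli \cite{Ciardo,Frembs,DDZ}. They give two-party games in which a party reports the values of several variables.

These results guarantee that a classical assignment violates \emph{some} equation. In the basic scenarios of \cite{Gogioso} it need violate only one, the control. At the other extreme, a random assignment satisfies a fraction $1/|K|$ of the equations over a group $K$. Can a quantum realisable argument, with a fixed number of parties each reporting one element of $K$, hold all classical assignments down to this level?

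For $K=\Z_2$ this is a well-known problem on multiplayer XOR games. The ratio of entangled to classical bias is unbounded \cite{PWPVJ,BV}, but in those examples both biases tend to zero. Bri\"et and Vidick \cite{BV} asked whether the entangled bias can stay bounded below, and Bannink et al.\ \cite[Question 1.1]{BBBLL} asked whether it can equal $1$. Several natural candidates have been excluded: strategies on GHZ states, and hence all the arguments of \cite{Gogioso,GZ}, as well as free games and line games \cite{BBBLL}. For perfect strategies, so have symmetric games \cite{WHKN} and all three-player games \cite{WH}. Perfect strategies beyond GHZ phases are known for a six-player game \cite{WHKN} and, with commuting operators, for a four-player game \cite{TZBWC}, but these examples do not give vanishing classical bias. We answer both questions positively, with four players, and we do the same over every finite field.

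In Section \ref{sec:construction}, we let the phases in Mermin's argument be unitary operators. For each prime $p$ we use this freedom to construct a family of $(p+2)$-partite systems of $\Z_p$-valued equations, all quantum realisable in finite dimension.

In Section \ref{sec:avn}, we prove that the classical value of these systems tends to $1/p$, and we extend the result to all groups of squarefree exponent (Theorem \ref{thm:main}). We then show that with at most $p+1$ parties ordinary GHZ phases realise everything that can be realised, provided that the system is pairwise connected or has at most four parties (Theorem \ref{thm:complete}). This extends the three-player theorem of Bene Watts and Helton \cite{WH} beyond $\Z_2$, and gives the lower bound on the number of parties.

\section{Mermin non-locality with operator-valued phases}
\label{sec:construction}

This part of the paper contains the construction. We first fix the terminology and generalise phase gates. We then build a module carrying a special family of multilinear forms, and extract a quantum realisable system of equations from each of its finite submodules. Throughout, $\T:=\mathbb{R}/\Z$ and $e(t):=e^{2\pi i t}$, and $\E$ denotes a uniform average.

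\subsection{Mermin systems}

Let $K$ be a non-trivial finite abelian group. An $N$-partite $K$-valued \textbf{Mermin system} $\Sys$ consists of finite sets $Q_1,\dots,Q_N$ of measurements, a non-empty set $X\subseteq\prod_iQ_i$ of contexts, and a function $c:X\to K$. We assume that each measurement occurs in some context. The equations of $\Sys$, in unknown functions $s_i:Q_i\to K$, are
\begin{equation}\label{eq:system}
s_1(x_1)+\dots+s_N(x_N)=c(x)\qquad(x\in X).
\end{equation}
Mermin's argument has $N=3$, $K=\Z_2$ and four contexts.

The system is \textbf{quantum realisable} if there are a finite-dimensional $N$-partite state and local $K$-valued projective measurements, indexed by the sets $Q_i$, whose outcomes in each context $x$ always add up to $c(x)$. If \eqref{eq:system} has no solution, the resulting empirical model is All-vs-Nothing, or $\operatorname{AvN}_{\Z,K}$ in the notation of \cite{Gogioso}. The system is \textbf{realisable by commuting operators} if the same holds on a single Hilbert space of any dimension, with the measurements of different parties commuting.

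The \textbf{classical value} $\val(\Sys)$ is the largest fraction of the equations \eqref{eq:system} that can hold at once. It is at least $1/|K|$. We control it through the \textbf{bias}
\begin{equation}
\bias(\Sys):=\max\Big|\E_{x\in X}\,\chi(c(x))\prod_i f_i(x_i)\Big|,
\end{equation}
where $\chi$ ranges over the non-trivial characters of $K$, and the $f_i$ over complex functions with $|f_i|\le1$. Expanding the indicator function of \eqref{eq:system} in characters gives
\begin{equation}\label{eq:valbias}
\val(\Sys)\le 1/|K|+\bias(\Sys).
\end{equation}

\subsection{From phases to operator-valued phases}

The measurements of \cite{Gogioso} consist of a diagonal phase gate followed by a measurement in the Fourier basis. By the usual phase kickback, the diagonal entries can be replaced by unitaries acting on a second shared state.

\begin{lemma}\label{lem:phases}
Let $\ket\psi$ be a finite-dimensional $N$-partite state. Suppose that for each character $\chi$ of $K$ there are local unitaries $W^\chi_{i,q}$, for $q\in Q_i$, such that
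\begin{equation}\label{eq:phases}
\big(W^\chi_{1,x_1}\otimes\dots\otimes W^\chi_{N,x_N}\big)\ket\psi=\chi(c(x))\ket\psi\qquad(x\in X).
\end{equation}
Then $\Sys$ is quantum realisable.
\end{lemma}
\begin{proof}
The parties share the GHZ state $|K|^{-1/2}\sum_\chi\ket\chi^{\otimes N}$ together with $\ket\psi$. Given $q$, party $i$ applies $\sum_\chi\ket\chi\bra\chi\otimes W^\chi_{i,q}$, and measures the first register in the basis $|K|^{-1/2}\sum_\chi\chi(o)\ket\chi$, indexed by $o\in K$. The amplitude of $(o_1,\dots,o_N)$ is proportional to $\sum_\chi\chi(c(x)-\sum_io_i)$, which vanishes unless $\sum_io_i=c(x)$.
\end{proof}

We call $\Sys$ \textbf{GHZ realisable} if \eqref{eq:phases} can be solved by scalars, so that $\ket\psi$ is not needed. The systems of \cite{Gogioso,GZ} are of this kind. Every GHZ realisable system has $\bias(\Sys)=1$.

\subsection{The module of measurements}
\label{sec:module}

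Fix a prime $p$. A \textbf{form} on an abelian group $W$ is a map $B:W^p\to\T$ which is additive in each argument. For $\sigma\in S_p$ we put $B^\sigma(h_1,\dots,h_p):=B(h_{\sigma(1)},\dots,h_{\sigma(p)})$. If $W$ is a module over a commutative ring $R$ and $r\in R$, we write $r^{(k)}B$ for the form obtained by multiplying the $k$-th argument by $r$. We say that $B$ is \textbf{$R$-balanced} if $r^{(k)}B$ is independent of $k$ for all $r\in R$, and then we just write $rB$.

Let $L:=\F_{p^2}(a,b)$ be the field of rational functions in two variables. Define a ring $\Lambda$ and an element $\eta$, with $\Lambda/\eta\Lambda=L$, as follows:
\begin{enumerate}
\item[(i)] for odd $p$, $\Lambda:=L[\eta]$ is a polynomial ring, and $\zeta$ denotes a generator of $\F_{p^2}^\times$;
\item[(ii)] for $p=2$, $\zeta$ is a primitive cube root of unity, $\Lambda$ is the localisation of $\Z[\zeta][a,b]$ at the prime ideal $(2)$, and $\eta:=2$.
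\end{enumerate}
In the polynomial ring $\Lambda[\xi]$, the maximal ideal $\mm:=(\xi,\eta)$ is generated by a regular sequence and has residue field $L$. Hence the monomials $m_j:=\xi^j\eta^{p+2-j}$, for $0\le j\le p+2$, form an $L$-basis of $\mm^{p+2}/\mm^{p+3}$. Put
\begin{equation}\label{eq:A}
A:=\Lambda[\xi]\,\big/\,\big(\mm^{p+3},\ m_{p+1}-am_0,\ m_{p+2}-bm_0\big).
\end{equation}
This is a countable local ring, and we write $r\mapsto\bar r\in L$ for its residue map. It is killed by $p$ if $p$ is odd, and by $2^5$ if $p=2$. In $A$, the elements $m_0,\dots,m_p$ are killed by $\mm$ and are linearly independent over $L$.

Let $R\subset A$ be the subring generated by $\zeta,\xi,\eta$. It is \emph{finite} and contains all the $m_j$. An element of $R$ with non-zero residue is a unit of $A$, hence of the finite ring $R$. Define \textbf{slopes} $t_0,\dots,t_p\in R$ by
\begin{equation}
t_0:=0,\qquad t_1:=1,\qquad t_2:=\zeta+\xi,\qquad t_3:=\zeta^2+\eta,\qquad t_j:=\zeta^{j-1}\quad(j\ge4),
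\end{equation}
where the list stops at $t_p$. Their residues are distinct, so their differences are units. They also generate $R$. Indeed, $1+\zeta^{-1}\xi$ has $p$-power order, so $t_2^{p^{2n}}=\zeta$ for large $n$. We then recover $\xi$ from $t_2$, and $\eta$ either from $t_3$ or as the integer $2$.

Let $\widetilde V$ be the free $A$-module with basis $v_0,\dots,v_p$, and let $V$ be its quotient by the relations
\begin{equation}
\rho_j:=m_jv_{j+1}-m_{j+1}v_j\quad(0\le j<p),\qquad \rho_p:=m_pv_0-m_0v_p.
\end{equation}
It helps to picture the $p$ arguments of a form as tokens on a cycle of $p+1$ sites, with $m_j$ marking site $j$ as the empty one. Each relation slides a token into the empty site, and a full tour of the empty site permutes the tokens cyclically. We now define a form which counts these tours modulo $p$.

Fix an additive map $\tau:L\to\T$ with $\tau(1)=1/p$. Since $\T$ is divisible, there are additive maps $\theta_0,\dots,\theta_p:A\to\T$ with
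\begin{equation}\label{eq:theta}
\theta_j(rm_l)=\delta_{jl}\,\tau(\bar r)\qquad(r\in A,\ 0\le l\le p).
\end{equation}
If $s=(s_1,\dots,s_p)$ has distinct entries in $\{0,\dots,p\}$, let $j(s)$ be the missing index and let $n(s):=\#\{k: s_k<s_1\}$. Define an $A$-balanced form on $\widetilde V$ by
\begin{equation}
\Psi(r_1v_{s_1},\dots,r_pv_{s_p}):=
\begin{cases}
n(s)\,\theta_{j(s)}(r_1\cdots r_p)&\text{if the $s_k$ are distinct,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:cocycle}
Evaluate $\Psi$ with $r_k\rho_j$ as its $k$-th argument and $r_lv_{s_l}$ as its $l$-th argument for $l\ne k$. The result is $\tau(\bar r_1\cdots\bar r_p)$ if $j=p$ and $\{s_l:l\neq k\}=\{1,\dots,p-1\}$, and is zero otherwise. Consequently, for each $\sigma\in S_p$, the form $\Psi^\sigma-\Psi$ descends to an $A$-balanced form $\omega_\sigma$ on $V$.
\end{lemma}
\begin{proof}
Write $\rho_j=m_jv_{j'}-m_{j'}v_j$, where $j'$ is the successor of $j$ on the cycle. By \eqref{eq:theta}, both terms contribute zero unless the $s_l$ enumerate the complement of $\{j,j'\}$. In that case the result is $(n(s')-n(s''))\,\tau(\bar r_1\cdots\bar r_p)$, where $s'$ and $s''$ have $k$-th entry $j'$ and $j$ respectively. For $j<p$, the entries of the two tuples are in the same relative order, so the coefficient is $0$. For $j=p$, the $k$-th entry is the least in $s'$ and the greatest in $s''$. The coefficient is then $1$ if $k\ne1$ and $1-p$ if $k=1$. Since $p\tau=0$, the first claim follows.

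The value found does not depend on the order of the arguments. Hence $\Psi^\sigma-\Psi$ vanishes whenever one argument lies in the submodule of relations.
\end{proof}

\subsection{Mermin measurement contexts}

Let $U$ be a finite $R$-submodule of $V$. There will be $p+2$ parties, indexed by $i\in\{0,\dots,p,\infty\}$, each with $U$ as its set of measurements. Contexts are labelled by points $z=(u,u')\in U^2$, and party $i$ performs measurement $\ell_iz$, where
\begin{equation}
\ell_i(u,u'):=u+t_iu'\quad(0\le i\le p),\qquad \ell_\infty(u,u'):=u'.
\end{equation}
For $i\ne j$, the map $(\ell_i,\ell_j):U^2\to U^2$ is bijective. For a form $B$ on $U$, we write $B\circ\ell_i$ for the form on $U^2$ obtained by applying $\ell_i$ to every argument.

For $0\le i\le p$ put $\lambda_i:=\nu\prod_{j\ne i,\,0\le j\le p}(t_i-t_j)^{-1}$, with the unit $\nu\in R$ chosen so that $\lambda_0=1$, and put $\lambda_\infty:=-\nu$. By Lagrange interpolation, $\sum_{i=0}^p\lambda_it_i^n$ is $0$ for $0\le n<p$ and is $\nu$ for $n=p$. Expanding in each argument, we deduce that
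\begin{equation}\label{eq:lagrange}
\sum_i(\lambda_i\omega)\circ\ell_i=0\qquad\text{for every $R$-balanced form $\omega$ on $U$.}
\end{equation}

\begin{lemma}\label{lem:T}
There are forms $\Phi_i$ on $U$ with $\Phi_i^\sigma-\Phi_i=\lambda_i\omega_\sigma$ for all $\sigma\in S_p$. The form $T:=\sum_i\Phi_i\circ\ell_i$ on $U^2$ is symmetric.
\end{lemma}
\begin{proof}
Write $U$ as a direct sum of cyclic groups with generators $u_1,\dots,u_n$, and choose lifts $\tilde u_l\in\widetilde V$. For indices $l_1,\dots,l_p$ with non-decreasing rearrangement $l'_1,\dots,l'_p$, put
\[
\Phi_i(u_{l_1},\dots,u_{l_p}):=(\lambda_i\Psi)(\tilde u_{l_1},\dots,\tilde u_{l_p})-(\lambda_i\Psi)(\tilde u_{l'_1},\dots,\tilde u_{l'_p}).
\]
This is the value of some $\lambda_i\omega_\sigma$ at $(u_{l'_1},\dots,u_{l'_p})$, so it is killed by the order of each $u_{l_k}$. Thus $\Phi_i$ extends to a form on $U$. The required identity holds on tuples of generators, hence everywhere. Finally, $T^\sigma-T=0$ by \eqref{eq:lagrange}.
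\end{proof}

Write $\Delta_hF(z):=F(z+h)-F(z)$. A $\T$-valued function is a \textbf{polynomial of degree at most $d$} if all its $(d+1)$-fold differences vanish. If $P$ has degree at most $p$, then $\partial P(h_1,\dots,h_p):=\Delta_{h_1}\cdots\Delta_{h_p}P$ is a symmetric form. In the arguments of a form, $u^{[j]}$ will stand for $j$ copies of $u$. Put
\begin{equation}
\gamma_i(u,u'):=\sum_{j=1}^{p-1}\tfrac1p\tbinom pj\,\Phi_i\big(u^{[j]},u'^{[p-j]}\big),
\end{equation}
and note that the coefficients are integers.

\begin{lemma}\label{lem:F}
There is a polynomial $F:U^2\to\T$ of degree at most $p$ with $\partial F=(p-1)!\,T$, with $pF(z)=T(z^{[p]})$, and with
\begin{equation}\label{eq:cob}
F(z+w)-F(z)-F(w)=\sum_i\gamma_i(\ell_iz,\ell_iw).
\end{equation}
\end{lemma}
\begin{proof}
Write $U^2=\bigoplus_{l=1}^n\Z/p^{d_l}\Z$ with $d_l\ge1$, and lift $T$ to a real symmetric multilinear map $\widetilde T$ on $\Z^n$. For $z\in\Z^n$ put $F(z):=\frac1p\widetilde T(z^{[p]})\bmod1$. By the binomial theorem,
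\[
F(z+w)-F(z)-F(w)=\sum_{j=1}^{p-1}\tfrac1p\tbinom pj\,T\big(z^{[j]},w^{[p-j]}\big).
\]
Let $w$ be $p^{d_l}$ times the $l$-th basis vector. Then the right hand side vanishes, and so does $F(w)=T(w/p,w^{[p-1]})$. Hence $F$ descends to $U^2$, and substituting the definition of $T$ gives \eqref{eq:cob}. The other properties are immediate from the formula for $F$.
\end{proof}

Choose functions $g_i:U\to\T$ with $pg_i(u)=\Phi_i(u^{[p]})$, and put
\begin{equation}\label{eq:target}
c(z):=F(z)-\sum_ig_i(\ell_iz).
\end{equation}
Then $pc=0$, so $c$ takes values in $\frac1p\Z/\Z\cong\Z_p$. We denote by $\Sys_U$ the Mermin system with contexts $(\ell_iz)_i$ and right hand sides $c(z)$, for $z\in U^2$.

\subsection{Quantum realisability}

Equation \eqref{eq:cob} says that the failure of $F$ to be additive is a sum of local terms. This is all that the parties need.

\begin{theorem}[Quantum realisability]\label{thm:real}
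Each system $\Sys_U$ is quantum realisable, with local dimension $p|U|$.
\end{theorem}
\begin{proof}
In $(\mathbb{C}^U)^{\otimes(p+2)}$, consider the state and the local unitaries
\[
\ket\psi:=\frac1{|U|}\sum_{z\in U^2}e(F(z))\bigotimes_i\ket{\ell_iz},\qquad
J_{i,q}\ket u:=e(\gamma_i(u,q))\ket{u+q}.
\]
By \eqref{eq:cob}, for every $w\in U^2$ we have
\[
\Big(\bigotimes_iJ_{i,\ell_iw}\Big)\ket\psi=\frac1{|U|}\sum_ze\big(F(z+w)-F(w)\big)\bigotimes_i\ket{\ell_i(z+w)}=e(-F(w))\ket\psi.
\]
So $W_{i,q}:=e(-g_i(q))J_{i,q}^{-1}$ satisfies $\big(\bigotimes_iW_{i,\ell_iw}\big)\ket\psi=e(c(w))\ket\psi$. Apply Lemma \ref{lem:phases} to the powers $W_{i,q}^n$, for $0\le n<p$.
\end{proof}

The unitaries $J_{i,q}$ combine shifts with polynomial phases of degree at most $p-1$. Operators of this kind also appear in the magic rectangles of \cite{DDZ}.

\section{Optimal All-vs-Nothing arguments}
\label{sec:avn}

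We now turn to classical assignments. After recalling two results from higher-order Fourier analysis, we show that any advantage over random guessing would let us choose $\Phi_0$ to be nearly $R$-balanced. The relations of $V$ rule this out for large $U$, which yields the main theorem. We finish with the number of parties required.

\subsection{Uniformity norms and rank}

For a function $f:W\to\mathbb{C}$ on a finite abelian group, put $\Delta^\times_hf(u):=f(u+h)\overline{f(u)}$. The \textbf{Gowers norms} are defined by $\|f\|_{U^d}^{2^d}:=\E_{u,h_1,\dots,h_d}\,\Delta^\times_{h_1}\cdots\Delta^\times_{h_d}f(u)$, and satisfy $|\E f|\le\|f\|_{U^d}$.

For odd $p$, all our groups are $\F_p$-vector spaces, and forms can be seen as $\F_p$-valued. The \textbf{rank} of a form is then its partition rank: the least number of terms needed to write it as a sum of products of two multilinear maps in complementary non-empty sets of arguments. For $p=2$, the rank of $B$ is $\log_2$ of the index of $\{h:B(h,\cdot)=0\}$. On $\F_2$-vector spaces the latter is again the partition rank. In both cases rank is subadditive, is invariant under permuting the arguments, and does not increase when the arguments are composed with additive maps. On an infinite group, we write $B\approx B'$ if $B-B'$ has finite rank.

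Let $W$ be finite, of exponent $p$ if $p$ is odd and of exponent dividing $2^5$ if $p=2$. For each $\delta>0$ there are $\delta'>0$ and $r<\infty$, depending only on $\delta$ and $p$, with the following properties.
\begin{enumerate}
\item[(I)] If $|f|\le1$ and $\|f\|_{U^{p+1}}\ge\delta$, then $|\E\,f\,e(-P)|\ge\delta'$ for some polynomial $P:W\to\T$ of degree at most $p$.
\item[(II)] If a form $B$ on $W$ satisfies $\E_h\,e(B(h))\ge\delta$, then it has rank at most $r$.
\end{enumerate}
For odd $p$, (I) is the inverse theorem of Tao and Ziegler \cite{TZ}, and (II) is proved in \cite{Janzer,Milicevic}. For $p=2$, the average in (II) is exactly $2^{-\operatorname{rank}B}$.

For $p=2$, (I) is a case of the main inverse theorem of \cite{JST}. It also follows from \cite[Theorem 1.6]{JT}, which gives correlation with a locally quadratic phase on a translate of a Bohr set defined by boundedly many characters. Those characters lie in a direct summand of bounded order of the dual group, as one sees by applying Smith normal form in each summand $(\Z/2^j\Z)^{n_j}$. The Bohr set is therefore a union of cosets of a direct summand of $W$ of bounded index, and $f$ correlates with a quadratic phase on one coset. Extending that phase by projection, and expanding the indicator of the coset in characters, gives (I).

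\subsection{From classical assignments to almost balanced forms}

The next proof uses the standard device of replacing a function by a dual function, called stashing in \cite{Manners}.

\begin{lemma}\label{lem:reduction}
Suppose that $\bias(\Sys_U)\ge\delta>0$. Then there is a form $B$ on $U$ such that $B^\sigma-B=\omega_\sigma$ for all $\sigma$, and such that all the forms $t_j^{(k)}B-t_j^{(k')}B$ have rank bounded in terms of $\delta$ and $p$ only.
\end{lemma}
\begin{proof}
Absorbing the $g_i$ of \eqref{eq:target} into the local functions, we find $1\le n<p$ and functions $|f_i|\le1$ for which
\[
C(f_0,\dots,f_\infty):=\E_{z\in U^2}\,e(nF(z))\prod_if_i(\ell_iz)
\]
has modulus at least $\delta$.

\emph{Step 1: control by Gowers norms.} For any function $G$ on $U^2$, Cauchy--Schwarz gives $|\E_z\,G(z)f_j(\ell_jz)|^2\le\E_{h\in\ker\ell_j}\E_z\,\Delta^\times_hG(z)$. Fix $i$, and apply this successively to the $p+1$ indices $j\ne i$. This removes every $f_j$ with $j\neq i$. It also removes $e(nF)$, since $F$ has degree at most $p$. As $\ell_i$ maps each $\ker\ell_j$ bijectively onto $U$, we obtain, for all functions bounded by $1$,
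\begin{equation}\label{eq:gvn}
|C(f_0,\dots,f_\infty)|\le\|f_i\|_{U^{p+1}}.
\end{equation}

\emph{Step 2: polynomial phases.} Let $G_i(u)$ be the average of $e(nF(z))\prod_{j\ne i}f_j(\ell_jz)$ over the points with $\ell_iz=u$, so that $C=\E\,f_iG_i$. Then $\E|G_i|^2\ge\delta^2$. But $\E|G_i|^2$ is the value of $C$ when $f_i$ is replaced by $\overline{G_i}$, so $\|G_i\|_{U^{p+1}}\ge\delta^2$ by \eqref{eq:gvn}. By (I), we can replace $f_i$ by some $e(-P_i)$, with $P_i$ of degree at most $p$, while keeping $|C|$ bounded below. Doing this for each of the $p+2$ parties in turn, we get
\[
\Big|\E_z\,e\Big(nF(z)-\sum_iP_i(\ell_iz)\Big)\Big|\ge\delta'',
\]
where $\delta''>0$ depends only on $\delta$ and $p$.

\emph{Step 3: forms.} The $U^p$ norm of the last exponential is at least $\delta''$. By (II), the form $n(p-1)!\,T-\sum_i\partial P_i\circ\ell_i$ has bounded rank. Let $\mu$ be an inverse of $n(p-1)!$ modulo the exponent of $U$, and put $B_i:=\Phi_i-\mu\,\partial P_i$. Then $\sum_iB_i\circ\ell_i$ has bounded rank. Take $B:=B_0$. Since $\partial P_0$ is symmetric and $\lambda_0=1$, we have $B^\sigma-B=\omega_\sigma$.

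For $\pi\in S_p$, evaluate $\sum_iB_i\circ\ell_i$ at the points $z_k:=(t_{\pi(k)}h_k,-h_k)$. Since $\ell_{\pi(k)}z_k=0$, the terms with $1\le i\le p$ vanish. So the form
\[
B(t_{\pi(1)}h_1,\dots,t_{\pi(p)}h_p)+(-1)^pB_\infty(h_1,\dots,h_p)
\]
has bounded rank. Given $j\ge2$ and $k\ne k'$, choose $\pi$ with $\pi(k)=j$ and $\pi(k')=1$, and subtract the form obtained by exchanging these two values. The terms in $B_\infty$ cancel. Rescaling each other argument $h_l$ by $t_{\pi(l)}^{-1}$ leaves $t_j^{(k)}B-t_j^{(k')}B$. For $j=0,1$ there is nothing to prove.
\end{proof}

\subsection{The obstruction}

One tour of the cycle would show that no such $B$ is exactly $R$-balanced. The variables $a,b$ make the obstruction survive errors of finite rank. They do so through the following fact, which we prove in Appendix \ref{app:hartogs}.

\begin{lemma}\label{lem:hartogs}
Let $L_0:=\F_p(a,b)$, and let $\beta$ be a form on $L_0$.
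\begin{enumerate}
\item[(i)] If $a^{(k)}\beta\approx a^{(k')}\beta$ and $b^{(k)}\beta\approx b^{(k')}\beta$ for all $k,k'$, then $\beta\approx\beta'$ for some $L_0$-balanced form $\beta'$.
\item[(ii)] If $\beta$ is $L_0$-balanced and has finite rank, then $\beta=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:obstruction}
No form $B$ on $V$ satisfies both $B^\sigma-B=\omega_\sigma$ for all $\sigma$ and $t_j^{(k)}B\approx t_j^{(k')}B$ for all $j,k,k'$.
\end{lemma}
\begin{proof}
Suppose that $B$ does. Pull it back to $\widetilde V$ and put $S:=\Psi-B$. Then $S$ is symmetric, and it agrees with $\Psi$ whenever one argument is a multiple of some $\rho_j$. The elements $r$ with $r^{(k)}S\approx r^{(k')}S$ for all $k,k'$ form a subring containing the slopes, and so containing $R$. In particular, up to finite rank, any $m_j$ can be moved from one argument of $S$ to another.

Let $A_0\subset A$ be the image of the localisation of $\Z[a,b]$ at the prime ideal $(p)$, so that $A_0/pA_0=L_0$. For $0\le j\le p$, let $s_1<\dots<s_p$ enumerate $\{0,\dots,p\}\setminus\{j\}$, and define a form on $A_0$ by
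\[
\beta_j(r_1,\dots,r_p):=S(m_jr_1v_{s_1},\,r_2v_{s_2},\dots,r_pv_{s_p}).
\]
Since $pm_j=0$, this form is killed by $p$, and so descends to $L_0$. Rank is unchanged by this descent.

Let $j<p$. In $\beta_j$, move $m_j$ to the argument containing $v_{j+1}$. By Lemma \ref{lem:cocycle}, we can then replace $m_jv_{j+1}$ by $m_{j+1}v_j$ without changing the value. Moving $m_{j+1}$ to the first argument shows that $\beta_j\approx\beta_{j+1}$. For $j=p$, Lemma \ref{lem:cocycle} and the symmetry of $S$ give instead
\begin{align*}
\beta_p(r_1,\dots,r_p)&=S(m_0r_1v_p,\,r_2v_1,\dots,r_pv_{p-1})+\tau(\bar r_1\cdots\bar r_p)\\
&\approx\beta_0(r_2,\dots,r_p,r_1)+\tau(\bar r_1\cdots\bar r_p).
\end{align*}
Altogether, as forms on $L_0$,
\begin{equation}\label{eq:tour}
\beta_0(r_1,\dots,r_p)-\beta_0(r_2,\dots,r_p,r_1)\approx\tau(r_1\cdots r_p).
\end{equation}

Next, consider $a^{(k)}\beta_0$. Move $m_0$ to the $k$-th argument, use the identity $am_0=m_{p+1}$ from \eqref{eq:A}, and move $m_{p+1}$ back to the first argument. This shows that $a^{(k)}\beta_0\approx a^{(1)}\beta_0$. The same holds for $b$, using $m_{p+2}$. By Lemma \ref{lem:hartogs}(i), $\beta_0\approx\beta'$ with $\beta'$ balanced over $L_0$. Such a form is symmetric, because $\beta'(r_1,\dots,r_p)=\beta'(r_1\cdots r_p,1,\dots,1)$. So the left hand side of \eqref{eq:tour} has finite rank. The right hand side is non-zero and $L_0$-balanced, contradicting Lemma \ref{lem:hartogs}(ii).
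\end{proof}

\subsection{Arguments with optimal classical value}

We call a Mermin system \textbf{pairwise connected} if, for all $i\ne j$, the bipartite graph on $Q_i\sqcup Q_j$ with edges $\{x_i,x_j\}$, for $x\in X$, is connected. In $\Sys_U$ these graphs are complete bipartite.

\begin{theorem}[Optimal All-vs-Nothing arguments]\label{thm:main}
Let $K$ be a non-trivial finite abelian group of squarefree exponent, such as the additive group of a finite field, and let $p$ be the largest prime dividing $|K|$. For every $\varepsilon>0$ there is a pairwise connected, quantum realisable, $K$-valued Mermin system $\Sys$ with $p+2$ parties such that
\[
\bias(\Sys)\le\varepsilon\qquad\text{and}\qquad\val(\Sys)\le1/|K|+\varepsilon.
\]
\end{theorem}
\begin{proof}
First let $K=\Z_p$. Since $V$ is countable and $R$ is finite, $V$ is the union of a chain $U_1\subseteq U_2\subseteq\cdots$ of finite $R$-submodules. By Theorem \ref{thm:real} and \eqref{eq:valbias}, it suffices to show that $\bias(\Sys_{U_n})\to0$.

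Otherwise, Lemma \ref{lem:reduction} provides forms on infinitely many $U_n$, with a common rank bound $r$. They take values in a fixed finite subgroup of $\T$, so a subsequence converges pointwise to a form $B$ on $V$, with $B^\sigma-B=\omega_\sigma$. The rank bound passes to the limit. For odd $p$, take a further subsequence along which the partitions used in the decompositions are fixed and the factors converge. For $p=2$, any $2^r+1$ elements that are distinct modulo the left kernel are already distinguished within some $U_n$. Thus $B$ contradicts Lemma \ref{lem:obstruction}.

In general, $K$ is a product of groups of prime order at most $p$. For each factor take a system of bias at most $\varepsilon$ as above. Bring its number of parties up to $p+2$ by adding parties with a single measurement and constant outcome $0$. Now form the product system, whose measurements, contexts and right hand sides are tuples. It is realised by the tensor product of the realisations, and its pairwise graphs are complete bipartite. A non-trivial character of $K$ is non-trivial on some factor. Fixing the contexts in all the other factors bounds the corresponding correlation by $\varepsilon$.
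\end{proof}

\begin{corollary}
There are four-player XOR games with perfect finite-dimensional entangled strategies and arbitrarily small classical bias.
\end{corollary}

The classical failure persists if the parties may communicate a fixed number $n$ of bits. A deterministic protocol then splits $\prod_iQ_i$ into at most $2^n$ product sets, on each of which the outcomes are local functions. Absorbing the indicators of these sets into the $f_i$ bounds the success probability by $1/|K|+2^n\bias(\Sys)$, and shared randomness does not help. This gives the separation that motivated the question in \cite{BBBLL}.

\begin{corollary}
There is a family of four-party Boolean promise problems which can be solved exactly with shared entanglement and one bit of communication per party, but whose bounded-error classical communication complexity (number-in-hand) is unbounded.
\end{corollary}

\subsection{The number of parties}

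To see that fewer parties will not do, we compare linear refutations of a system with non-commutative ones, following the approach taken for $\Z_2$ in \cite{WHKN,WH}. A \textbf{dependency} of $\Sys$ is a vector $y\in\Z^X$ with $\sum_{x:\,x_i=q}y_x=0$ for all $i$ and all $q\in Q_i$. We put $c(y):=\sum_xy_xc(x)$.

Fix a context $x^0$. Let $\Gamma$ be the free group on $X$ with $x^0$ set to $1$, and let $\Gamma_i$ be the free group on $Q_i$ with $x^0_i$ set to $1$. The maps $x\mapsto x_i$ induce surjections $\Gamma\to\Gamma_i$. We say that a dependency $y$ \textbf{lifts} if some word in $\Gamma$ is trivial in every $\Gamma_i$ and has exponent sum $y_x$ in each $x\ne x^0$.

\begin{lemma}\label{lem:dependencies}
(i) If $c(y)=0$ for all dependencies $y$, then $\Sys$ is GHZ realisable. (ii) If $\Sys$ is realisable by commuting operators and $y$ lifts, then $c(y)=0$.
\end{lemma}
\begin{proof}
(i) The dependencies form the kernel of the natural map $\Z^X\to\bigoplus_i\Z^{Q_i}$. Hence each $\chi\circ c$ defines a character of the image, and this extends to $\bigoplus_i\Z^{Q_i}$. Its values on the basis are scalars solving \eqref{eq:phases}.

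(ii) Fix $\chi$, and let $O_{i,q}$ be the unitary with eigenvalue $\chi(o)$ on outcome $o$ of measurement $q\in Q_i$. The representation $x\mapsto\prod_iO_{i,x_i}O_{i,x^0_i}^{-1}$ of $\Gamma$ factors through $\prod_i\Gamma_i$, and $x$ multiplies the shared state by $\chi(c(x)-c(x^0))$. Applying a lift of $y$, and using $\sum_xy_x=0$, gives $\chi(c(y))=1$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that any two contexts are linked by a chain of contexts in which consecutive ones share a measurement, and let $y$ be a dependency. If $N=3$ then $y$ lifts, and if $N=4$ then $2y$ lifts.
\end{lemma}

The proof of Lemma \ref{lem:small} is topological, and is given in Appendix \ref{app:small}. The commutator step in the next proof is familiar from the theory of subdirect products \cite{BHMS}.

\begin{theorem}[Completeness of GHZ phases]\label{thm:complete}
Let $p$ be the least prime dividing $|K|$, and let $\Sys$ be a $K$-valued Mermin system with $N\le p+1$ parties. Suppose that $N\le4$ or that $\Sys$ is pairwise connected. If $\Sys$ is realisable by commuting operators, then it is GHZ realisable.
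\end{theorem}
\begin{proof}
Adding parties with a single measurement, we may assume that $N\ge3$. By Lemma \ref{lem:dependencies}(i), we must show that $c(y)=0$ for each dependency $y$.

Let $N\le4$. The restriction of $y$ to each class of linked contexts is a dependency of the subsystem on that class. So Lemmas \ref{lem:small} and \ref{lem:dependencies}(ii) give $c(y)=0$ if $N=3$, and $2c(y)=0$ if $N=4$. In the second case $|K|$ is odd, and again $c(y)=0$.

Now let $\Sys$ be pairwise connected. Write $\Gamma_i^{(n)}$ for the lower central series of $\Gamma_i=\Gamma_i^{(1)}$. Fix a prime $p'$ dividing $|K|$, and a primitive root $k$ modulo $p'$. Raising every free generator to the $k$-th power defines endomorphisms $\phi$ of $\Gamma$ and of the $\Gamma_i$. They commute with the projections, and act on $\Gamma_i^{(n)}/\Gamma_i^{(n+1)}$ as multiplication by $k^n$.

The word $w=\prod_xx^{y_x}$ projects into every $\Gamma_i^{(2)}$. If $w$ projects into every $\Gamma_i^{(n)}$, then $\phi(w)w^{-k^n}$ projects into every $\Gamma_i^{(n+1)}$, and its exponent sums are those of $w$ multiplied by $k-k^n$. Iterating, we find a word projecting into every $\Gamma_i^{(N-1)}$, with exponent sums $dy$, where
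\[
d:=\prod_{n=2}^{N-2}(k-k^n).
\]
This integer is prime to $p'$, because $1\le n-1\le p'-2$ in each factor.

Let $H_j$ be the kernel of $\Gamma\to\Gamma_j$. It contains $x{x'}^{-1}$ whenever $x_j=x'_j$, so by pairwise connectedness it maps onto $\Gamma_i$ for $i\ne j$. The iterated commutator of the $N-1$ subgroups $H_j$ with $j\ne i$ therefore maps onto $\Gamma_i^{(N-1)}$. It is trivial in every other $\Gamma_j$, and its elements have zero exponent sums. We can thus cancel the projections of our word one at a time, so $dy$ lifts and $d\,c(y)=0$. As $p'$ was arbitrary, $c(y)=0$.
\end{proof}

The bound $N\le p+1$ is sharp for every $K$. Indeed, embed $\Z_p$ in $K$ and take a system $\Sys_U$ of bias less than $1$. For a character of $K$ which is non-trivial on $\Z_p$, equation \eqref{eq:phases} then has no scalar solution.

\begin{corollary}\label{cor:lower}
Let $p$ be any prime dividing $|K|$, and let $\Sys$ be a $K$-valued Mermin system with $N\le p+1$ parties which is realisable by commuting operators. If $N\le4$ or $\Sys$ is pairwise connected, then
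\[
\val(\Sys)\ge\frac{1+(p-1)N^{1-N}}{|K|}.
\]
Hence the number of parties in Theorem \ref{thm:main} is the least possible. For $p=2$ and $p=3$, this remains true when pairwise connectedness is dropped.
\end{corollary}
\begin{proof}
Compose $c$ with a surjection $K\to\Z_p$. The resulting system is GHZ realisable by Theorem \ref{thm:complete}. By \cite[Theorem 1.2]{BBBLL}, an $N$-player game modulo $p$ with a perfect strategy on a GHZ state has classical value at least $(1+(p-1)N^{1-N})/p$. Lift such an assignment to $K$, and let one party add a uniformly random element of the kernel. Each equation that held modulo $p$ now holds with probability $p/|K|$.
\end{proof}

\section{Conclusions}

Over every finite field, operator-valued phases yield All-vs-Nothing arguments with a fixed number of parties in which hidden variables do arbitrarily little better than a blind guess. Four parties are necessary and sufficient in characteristic $2$, and five in characteristic $3$. For pairwise connected systems the threshold is $p+2$ in every characteristic $p$. Below it GHZ phases are complete, and at it they already miss the strongest arguments.

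Three questions are left open. Our proof passes through a compactness argument, and gives no rate at which the bias decays. For $p\ge5$, we have not excluded that systems which are not pairwise connected achieve the same effect with between $5$ and $p+1$ parties. Finally, for groups such as $\Z_{p^2}$ our construction only brings the classical value down to $1/p+\varepsilon$, and we do not know whether $1/|K|+\varepsilon$ can be reached with a fixed number of parties.

\appendix

\section{Almost balanced forms on $\F_p(a,b)$}
\label{app:hartogs}

Here we prove Lemma \ref{lem:hartogs}. The first step is a multilinear analogue of the freeness theorem of Erman, Sam and Snowden \cite{ESS}. The second is the usual depth argument for extending across codimension two, and it is the reason for having two variables.

For non-empty $J\subseteq\{1,\dots,p\}$, let $M_J$ be the space of $\F_p$-multilinear maps $L_0^J\to\F_p$. Let $D_J\subseteq M_J$ be spanned by the products over partitions of $J$ into at least two blocks. Choose $\mathcal G_J\subset M_J$ lifting a basis of $M_J/D_J$.

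We claim that the products $\prod_{P\in\pi}g_P$, with $\pi$ a partition of $J$ and $g_P\in\mathcal G_P$, form a basis of $M_J$. They span by induction on $|J|$. Suppose that a non-trivial combination of them vanishes, and choose a factor $g\in\mathcal G_P$ occurring in it with $|P|$ maximal. The terms containing $g$ add up to $gu$, where $u\in M_{J\setminus P}$ is non-zero by induction (or is a non-zero scalar if $P=J$). Fix the arguments outside $P$ at a point where $u\ne0$. No block that occurs strictly contains $P$. So every other term becomes either a multiple of a different element of $\mathcal G_P$, or an element of $D_P$. This contradicts the choice of $\mathcal G_P$, and proves the claim.

Write $M$ and $D$ for the spaces with $J=\{1,\dots,p\}$. Then $D$ consists of the forms of finite rank. Both are modules over the polynomial ring
\[
\Pi:=\F_p[a^{(1)},b^{(1)},\dots,a^{(p)},b^{(p)}].
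\]
Let $I\subset\Pi$ be the ideal generated by all the differences $a^{(k)}-a^{(k')}$ and $b^{(k)}-b^{(k')}$. A form killed by $I$ is $\F_p[a,b]$-balanced, hence $L_0$-balanced.

Let $D^n$ be the submodule spanned by products with at least $n$ factors, so that $D=D^2\supseteq\dots\supseteq D^{p+1}=0$. It is spanned by the basis elements with at least $n$ factors. Multiplication therefore induces isomorphisms of $\Pi$-modules
\[
\bigoplus_{|\pi|=n}\ \bigotimes_{P\in\pi}M_P/D_P\ \cong\ D^n/D^{n+1},
\]
with tensor products over $\F_p$.

Let $Y$ be one of these summands, with $n\ge2$, and pick $k,k'$ in different blocks of $\pi$. Then $Y$ is the tensor product over $\F_p$ of two $L_0$-vector spaces, with $L_0$ acting through arguments $k$ and $k'$ respectively. So $Y$ is free over $L_0\otimes_{\F_p}L_0$, which is a localisation of $\F_p[a^{(k)},b^{(k)},a^{(k')},b^{(k')}]$. It follows that $f:=a^{(k)}-a^{(k')}$ acts injectively on $Y$, and that $b^{(k)}-b^{(k')}$ acts injectively on $Y/fY$. Both elements lie in $I$, so the exact sequence $0\to Y\xrightarrow{f}Y\to Y/fY\to0$ gives
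\[
\Hom_\Pi(\Pi/I,Y)=0,\qquad\Ext^1_\Pi(\Pi/I,Y)\cong\Hom_\Pi(\Pi/I,Y/fY)=0.
\]
By the finite filtration, both groups also vanish with $D$ in place of $Y$. The vanishing of $\Hom$ is part (ii) of the lemma. The vanishing of $\Ext^1$ makes $\Hom_\Pi(\Pi/I,M)\to\Hom_\Pi(\Pi/I,M/D)$ surjective, which is part (i). \qed

\section{Lifting dependencies for three and four parties}
\label{app:small}

Here we prove Lemma \ref{lem:small}. The idea of studying intersections of normal subgroups through the homotopy groups of a union of spaces is well established, see for example \cite{EM}.

For $S\subseteq\{1,\dots,N\}$, let $G_S$ be the graph with vertex set $X\sqcup\bigsqcup_{i\in S}Q_i$ and with an edge $[x,x_i]$ for each $x\in X$ and $i\in S$. Let $Y_S$ be its reduced suspension, based at $x^0$. Then $\pi_1Y_\emptyset=\Gamma$ and $\pi_1Y_{\{i\}}=\Gamma_i$. Each $Y_S$ is the union of the $Y_{\{i\}}$, for $i\in S$, along the subcomplex $Y_\emptyset$.

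The higher Blakers--Massey theorem \cite[Theorem 2.3]{Goodwillie} applies to such a cube of spaces. It states that if each map $Y_\emptyset\to Y_{\{i\}}$ is $k_i$-connected, then $Y_\emptyset\to\operatorname{holim}_{S\ne\emptyset}Y_S$ is $(1-N+\sum_ik_i)$-connected. Here all $k_i=1$, so every loop in the homotopy limit is homotopic to one coming from $\Gamma$. Concretely, a loop in the homotopy limit is a family of maps $f_S:\Delta^S\to\Omega Y_S$, for $S\neq\emptyset$, compatible with faces, where $\Delta^S$ is the simplex with vertex set $S$. We construct such a family from $y$.

Since $y$ is a dependency, the chains
\[
\kappa_{ij}:=\sum_xy_x\big([x,x_j]-[x,x_i]\big)
\]
are cycles in $G_{\{i,j\}}$, and $\kappa_{ij}+\kappa_{jk}=\kappa_{ik}$. Let $C_S$ be obtained from $G_S\times[0,1]$ by collapsing $G_S\times\{0\}$ to the base point, and each component of $G_S\times\{1\}$ to a separate point. This is a wedge of suspensions of connected graphs, so it is simply connected with $\pi_2C_S=H_1G_S$. It is functorial in $S$, and maps naturally to $Y_S$.

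Define maps $\Delta^S\to\Omega C_S$ as follows. Vertices go to the constant loop, and the edge from $i$ to $j$, for $i<j$, represents $\kappa_{ij}\in\pi_1\Omega C_{\{i,j\}}$. These maps extend over triangles because $\kappa_{ij}+\kappa_{jk}=\kappa_{ik}$. Composing with $C_S\to Y_S$ gives compatible maps $f_S$ for $|S|\le3$. For $N=3$ the family is complete.

For $N=4$, the graph $G_{\{1,2,3,4\}}$ is connected by hypothesis, so $Y:=Y_{\{1,2,3,4\}}$ is homotopy equivalent to a wedge of $2$-spheres. The obstruction to extending over the tetrahedron is a class $o\in\pi_2\Omega Y=\pi_3Y$. Let $\iota$ be the reflection of the suspension coordinate, which acts compatibly on all $Y_S$ and is $-1$ on reduced homology. The group $\pi_3Y$ is generated by the composites of classes $\alpha\in\pi_2Y$ with the Hopf map, and $\alpha$ and $-\alpha$ give the same composite. So $\iota$ acts trivially on $\pi_3Y$. Replace each $f_S$ by the pointwise product of loops $f_S\cdot(\iota f_S)^{-1}$. The obstruction becomes $o-\iota_*o=0$, so the new family extends. Its vertices are still constant, and its edges have homology classes $2\kappa_{ij}$.

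Put $d:=1$ if $N=3$ and $d:=2$ if $N=4$. Let $w\in\Gamma$ be a loop whose image is homotopic to the family just constructed. At vertex $i$, the homotopy is a disc in $Y_{\{i\}}$ bounded by $w$, so $w$ is trivial in $\Gamma_i$. Along the edge $\{1,2\}$, it shows that the sphere formed by the first two discs has class $\pm d\kappa_{12}$ in $H_2Y_{\{1,2\}}=H_1G_{\{1,2\}}$. The Mayer--Vietoris boundary map to $H_1Y_\emptyset=\widetilde H_0X$ sends this sphere to $\pm[w]$, and sends $\kappa_{12}$ to $\pm y$. Hence $w$ or $w^{-1}$ is a lift of $dy$. \qed

\end{document}
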